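\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,xspace}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Opt}{\textsc{Opt}\xspace}
\newcommand{\Det}{\textsc{Det}\xspace}
\newcommand{\Rand}{\textsc{Rand}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A Sharp Threshold for Pure Tail Constraints\\ in TCP Acknowledgment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pure tail constraint asks that every run of a randomized online algorithm cost at most $\gamma$ times the optimum. For TCP acknowledgment, Basiak, Bienkowski, Shin, and Tatarczuk matched the ski rental tradeoff between $\gamma$ and the expected competitive ratio. In that tradeoff, the optimal ratio $e/(e-1)$ is reached only as $\gamma\to\infty$. We prove that for TCP acknowledgment it is achievable if and only if $\gamma\ge(3+\sqrt5)/2\approx2.618$. More generally, for every $\gamma\ge2$ we find the exact additive constant that makes the constraint compatible with the ratio $e/(e-1)$. For $2<\gamma<(3+\sqrt5)/2$, we improve the upper bound everywhere, give a new lower bound, and determine the leading term of the optimal tradeoff at both ends. The exact tradeoff inside this interval remains open, but the largest gap between the bounds drops from about $0.26$ to about $0.05$.
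\end{abstract}

\section{Introduction}

\emph{Randomized online algorithms} are usually judged by their expected cost. Such an algorithm is run only once, however, and a good expectation does not exclude a bad run. In ski rental, for example, the optimal $e/(e-1)$-competitive algorithm sometimes buys almost immediately, and then its cost may exceed the optimum by an arbitrarily large factor.

\emph{Pure tail constraints}, introduced by \citet{dinitz}, rule out such runs. In the terminology of \citet{basiak}, an algorithm is \emph{$\gamma$-dependable} if its cost never exceeds $\gamma$ times the offline optimum, whatever its random choices. The goal is to minimize the expected competitive ratio subject to this constraint. The answer is known for ski rental \citep{dinitz} and for online bidding and line search \citep{basiak}.

The main question left open by \citet{basiak} concerns \emph{TCP acknowledgment} \citep{dooly}, where an algorithm pays for each acknowledgment it sends and for the time that packets wait. Let $\rho^*(\gamma)$, for $\gamma\ge2$, be the infimum of the expected competitive ratios of $\gamma$-dependable algorithms for this problem. Let
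\[
 \gamma(r):=1+\frac1r,\qquad c(r):=r^2+r-1,\qquad R(x):=1+\frac{e^x}{(1+x)e-e^x},
\]
and let $r_0:=(\sqrt5-1)/2$ and $\gamma_0:=\gamma(r_0)=(3+\sqrt5)/2$. Then $c(r_0)=0$, and $R$ increases strictly from $R(0)=e/(e-1)$ to $R(1)=2$. \citet{basiak} proved that
\begin{equation}\label{eq:old}
 1+\frac{(2+r)\,r^{2+r}}{(1+r)^2-r^{2+r}}\ \le\ \rho^*(\gamma(r))\ \le\ R(r),
\end{equation}
the lower bound for $r\in[r_0,1]$ and the upper bound for $r\in(0,1]$. The upper bound is the optimal tradeoff for ski rental. The lower bound exceeds the unconstrained bound $e/(e-1)$ of \citet{seiden} only for $\gamma$ below about $2.22$.

\subsection{Our Results and Technical Overview}

\paragraph{The threshold.}
Our first result says exactly when a pure tail constraint costs nothing in expectation. An algorithm is \emph{$(\gamma,\alpha)$-dependable} if every run costs at most $\gamma\cdot\Opt+\alpha$. Expected competitive ratios are always meant without an additive constant.

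\begin{theorem}\label{thm:threshold}
Fix $r\in(0,1]$ and a real $\alpha$. TCP acknowledgment admits a $(\gamma(r),\alpha)$-dependable randomized algorithm with expected competitive ratio $e/(e-1)$ if and only if $\alpha\ge c(r)/r$. Moreover, $\rho^*(\gamma)=e/(e-1)$ if and only if $\gamma\ge\gamma_0$.
\end{theorem}

For $r=1$, we get an $e/(e-1)$-competitive algorithm that never pays more than $2\cdot\Opt+1$. Thus the tradeoff disappears when dependability allows an additive constant. In particular, the lower bound in \eqref{eq:old} does not extend to that setting, contrary to a remark of \citet[Appendix~B]{basiak}.

\paragraph{Below the threshold.}
In the remaining range, we replace $r$ by $c(r)$ in the upper bound of \eqref{eq:old}. As $c(r)<r$ for $r<1$, Theorems~\ref{thm:threshold} and~\ref{thm:ub} beat the ski rental tradeoff for every $\gamma>2$.

\begin{theorem}\label{thm:ub}
For every $r\in[r_0,1]$, TCP acknowledgment admits a $\gamma(r)$-dependable randomized algorithm with expected competitive ratio at most $R(c(r))$.
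\end{theorem}

The algorithm of \citet{basiak} draws one threshold and keeps it forever, so it has to avoid all thresholds below $r$. We keep the small thresholds, but let the runs use them \emph{in turns}. A run that has just acknowledged early goes to the back of a queue. If its next turn comes before it can afford an acknowledgment, it waits. The analysis uses a work function with a variable acknowledgment price, which splits any instance into ski rental rounds.

\begin{theorem}\label{thm:lb}
Fix $r\in[r_0,1]$ and let $c:=c(r)$. Then
\[
 \rho^*(\gamma(r))\ \ge\ 1+\max_{\lambda\in[c,1]}\ \frac{\lambda}{e^\lambda-\lambda-e^c+c+1}\ \ge\ 1+\frac1{e-e^c+c}.
\]
\end{theorem}

The hard instances have an unbounded number of bursts, while those behind \eqref{eq:old} have at most two. Numerically, Theorem~\ref{thm:lb} is the stronger lower bound for $\gamma$ above about $2.14$; see Table~\ref{tab}. Our bounds do not meet inside $(2,\gamma_0)$, but we determine the behavior of $\rho^*$ at both ends of this interval.

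\begin{theorem}\label{thm:ends}
As $\eps\to0^+$,
\[
 \rho^*(2+\eps)=2-3\eps+O(\eps^2),\qquad
 \rho^*(\gamma_0-\eps)=\frac e{e-1}+\frac{5+o(1)}{2\gamma_0^2(e-1)^2}\cdot\eps^2 .
\]
\end{theorem}

The second formula shows that Theorem~\ref{thm:lb} is asymptotically exact at the threshold. It requires a finer upper bound than Theorem~\ref{thm:ub}, which we prove in Appendix~\ref{app:ends}.

\begin{table}[t]
\centering
\begin{tabular}{l|cccccc}
$\gamma$ & $2.1$ & $2.2$ & $2.3$ & $2.4$ & $2.5$ & $\gamma_0$\\ \hline
previous upper bound & 1.917 & 1.858 & 1.814 & 1.781 & 1.754 & 1.730\\
Theorem~\ref{thm:ub} & 1.793 & 1.690 & 1.633 & 1.603 & 1.587 & 1.582\\
Theorem~\ref{thm:lb} & 1.747 & 1.647 & 1.608 & 1.591 & 1.584 & 1.582\\
previous lower bound & 1.764 & 1.611 & 1.582 & 1.582 & 1.582 & 1.582
\end{tabular}
\caption{Bounds on $\rho^*(\gamma)$, rounded to three decimals.}
\label{tab}
\end{table}

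\section{Preliminaries}

An instance $\sigma$ is a finite non-empty set of packets with arrival times $a_j\ge0$, revealed online. We denote the last arrival time by $a^*$. An acknowledgment at time $t$ costs $1$ and serves all packets with $a_j\le t$. A packet is \emph{pending} from its arrival until it is served, and meanwhile it accrues latency at unit rate. The cost of a schedule is its number of acknowledgments plus its total latency. The optimal offline cost is $\Opt(\sigma)$, or simply $\Opt$. We write $v^+:=\max\{v,0\}$.

\begin{definition}
Let \Rand be a randomized algorithm, viewed as a distribution over deterministic online algorithms. It has \emph{expected competitive ratio} at most $\rho$ if $\E[\Rand(\sigma)]\le\rho\cdot\Opt(\sigma)$ for all $\sigma$. It is \emph{$(\gamma,\alpha)$-dependable} if $\Det(\sigma)\le\gamma\cdot\Opt(\sigma)+\alpha$ for all $\sigma$ and all \Det in its support. We omit $\alpha$ when it is zero.
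\end{definition}

\subsection{Work Function with a Variable Price}

For a set $S$ of arrival times, let $L_S(t)$ be the latency accrued up to time $t$ when acknowledgments are sent at the times in $S$. For a \emph{price} $z\in[0,1]$, let
\[
 W(z,t):=\min_S\ \bigl(z|S|+L_S(t)\bigr).
\]
For $z>0$, we call the minimizers \emph{$(z,t)$-optimal}, and we let $N(z,t)$ be the size of a largest one. Optimal sets lie in $[0,t)$, so $W$ and $N$ can be computed online. The function $W(\cdot,t)$ is concave and piecewise linear with left derivative $N(\cdot,t)$, and thus
\begin{equation}\label{eq:integral}
 W(z,t)=\int_0^zN(\zeta,t)\,d\zeta .
\end{equation}
A packet $j$ with $a_j\le t$ is \emph{$z$-expired} at time $t$ if some $(z,t)$-optimal set meets $[a_j,t]$. Otherwise it is \emph{$z$-active}.

For $t>a^*+1$, every optimal set contains $a^*$, so these notions no longer depend on $t$. We denote any such time by $\infty$, and write
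\[
 f(z):=W(z,\infty),\qquad n(z):=N(z,\infty),\qquad u(t):=W(1,t).
\]
Then $f(z)=W(z,a^*)+z$, and $\Opt=f(1)=u(a^*)+1$. The next lemma is proved in Appendix~\ref{app:work}.

\begin{lemma}\label{lem:work}
Let $0<\zeta\le z\le1$ and $t\ge0$.
\begin{enumerate}
\item[(a)] The function $N(z,\cdot)$ is non-decreasing and right-continuous.
\item[(b)] The right derivative of $W(z,\cdot)$ at $t$ is the number of packets that are $z$-active at $t$.
\item[(c)] If packet $j$ is $z$-expired at $t$, then $N(\zeta,t)\ge N(\zeta,a_j)+1$.
\item[(d)] If $S$ is $(z,\infty)$-optimal, then $|S\cap[t,\infty)|\le n(\zeta)-N(\zeta,t)$ and $|S\cap[0,t)|\le N(z,t)+1$.
\end{enumerate}
\end{lemma}

\paragraph{Rounds.}
For $i\ge1$, let $y_i(t)$ be the length of the interval $\{z\in(0,1]:N(z,t)\ge i\}$. Then
\begin{equation}\label{eq:rounds}
 N(z,t)=|\{i:y_i(t)\ge z\}|,\qquad W(z,t)=\sum_i\min\{y_i(t),z\}.
\end{equation}
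The last sum is the optimal cost of ski rental instances of lengths $y_i(t)$, so we call these numbers the \emph{rounds} at time $t$. The \emph{final rounds} $y_i:=y_i(\infty)$ sum to $\Opt$, and $y_1=1$.

\section{Upper Bound}\label{sec:ub}

This section defines the algorithm and states its properties. The proofs are in Appendix~\ref{app:ub}.

The parameters are $r\in(0,1]$, $c\in[0,r^2]$, and a bounded probability density $h$ on $[0,1]$ that is positive and non-decreasing. Let
\[
 H(y):=\int_0^yh(z)\,dz,\qquad m:=H(r),\qquad X(t):=\int_0^rN(z,t)h(z)\,dz .
\]
One may think of $X(t)$ as the fractional number of acknowledgments requested so far by the prices up to $r$. By Lemma~\ref{lem:work}(a) and \eqref{eq:integral}, the increments of $X$ lie between $0$ and $h(r)$ times those of $W(r,\cdot)$. Hence $X$ is continuous and non-decreasing.

A run that has accrued latency $L(t)$ up to time $t$ has \emph{credit}
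\[
 B(t):=(1+r)\,u(t)-r\,L(t).
\]

\begin{quote}
\emph{Algorithm \Rand: draw $x\in(0,1]$ with density $h$ and run $\Det_x$.}
\begin{itemize}
\item \emph{If $x>r$, then $\Det_x$ is triggered whenever $N(x,\cdot)$ increases.}
\item \emph{If $x\le r$, then for $k=1,2,\dots$ it is triggered at the first time $T_k$ at which both}
\[
 (\mathrm A_k)\quad X(t)\ge H(x)+(k-1)m\qquad\text{\emph{and}}\qquad(\mathrm B_k)\quad B(t)\ge c+(k-1)r .
\]
\end{itemize}
\emph{When triggered, $\Det_x$ acknowledges, unless no packet is pending.}
\end{quote}

Condition $(\mathrm A_k)$ makes the runs with $x\le r$ take turns. It is the random-offset rounding of \citet{bjn}, applied to the small prices only. Condition $(\mathrm B_k)$ checks that the run can afford its $k$-th acknowledgment.

\subsection{Dependability}

\begin{lemma}\label{lem:dep}
For every $x\in(0,1]$, algorithm $\Det_x$ is $\bigl(\gamma(r),(c(r)-c)/r\bigr)$-dependable.
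\end{lemma}

For $x\le r$, the credit bounds the cost incurred before the last arrival. After that arrival, the run pays for one acknowledgment and for latency at most $r$. The latter bound is the reason why the prices above $r$ are kept out of the rotation.

\subsection{Competitiveness}

For $x\le r$, let $K_x$ be the number of indices $k\ge1$ for which $(\mathrm A_k)$ eventually holds. For $k\le K_x$, let $\tau_k$ be the first time at which it holds, and define the \emph{shortfall}
\[
 D_k(x):=\bigl(c+(k-1)r-B(\tau_k)\bigr)^+ .
\]

\begin{lemma}\label{lem:cost}
For $x\le r$ and $k\le K_x$, we have $B(\tau_k)\ge u(\tau_k)\ge(k-1)r+x$, and thus $D_k(x)\le(c-x)^+$. Moreover,
\begin{equation}\label{eq:cost}
 \E[\Rand(\sigma)]\le\int_0^1\bigl(f(z)+n(z)\bigr)h(z)\,dz+\int_0^r\sum_{k\le K_x}D_k(x)\,h(x)\,dx .
\end{equation}
\end{lemma}

For $c=0$, all shortfalls vanish. As $n=f'$, the density $e^z/(e-1)$ then turns \eqref{eq:cost} into $\frac e{e-1}\Opt$. For $c>0$, we change the density below $c$ to pay for the shortfalls.

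\begin{lemma}\label{lem:ratio}
Let $h(z)=C/(1+c-z)^2$ on $[0,c]$ and $h(z)=Ce^{z-c}$ on $[c,1]$, where $1/C=e^{1-c}-1/(1+c)$. Then \Rand has expected competitive ratio at most $R(c)$.
\end{lemma}

\section{Lower Bound: Proof Overview}\label{sec:lb}

The lower bound has two steps, both proved in Appendix~\ref{app:lb}.

\paragraph{The first acknowledgment.}
Let $x_1(\Det)$ be the time at which \Det acknowledges a single packet that arrives at time $0$. For $\alpha=0$, the next lemma is the first-burst property of \citet{basiak}. Their penalizing suffix also works with an additive constant.

\begin{lemma}\label{lem:first}
Let $r\in(0,1]$. If \Det is $(\gamma(r),\alpha)$-dependable, then $x_1(\Det)\ge c(r)-r\alpha$.
\end{lemma}

\paragraph{Adversarial distribution.}
As in \citet{seiden}, we use bursts of rapidly growing size. After each burst, the next one comes at an exponentially distributed latency, and the instance ends if this latency exceeds $\lambda$. Every round then costs the algorithm at least $1$ in expectation. We shift the first exponential by $c$. An algorithm that cannot acknowledge before latency $c$ pays for the whole shift.

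\begin{lemma}\label{lem:dist}
Let $0\le c\le\lambda$. A randomized algorithm with $x_1(\Det)\ge c$ for all \Det in its support has expected competitive ratio at least $1+\lambda/(e^\lambda-\lambda-e^c+c+1)$.
\end{lemma}

\section{Conclusions}

Under a pure tail constraint with $\gamma>2$, TCP acknowledgment admits a strictly better expected ratio than ski rental. The constraint is free exactly when $\gamma\ge(3+\sqrt5)/2$, and it is free for all $\gamma\ge2$ if each run may pay for one extra acknowledgment.

We have not determined $\rho^*(\gamma)$ for $2<\gamma<\gamma_0$. Numerically, the gap between the bounds is largest near $\gamma=2.14$, where it is about $0.05$. Theorem~\ref{thm:ends} shows that close to $\gamma_0$ the loss is on the side of Theorem~\ref{thm:ub}. Its proof ignores the credit that a run earns while it has no pending packets, and using this credit on the whole interval is a natural next step.

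\appendix

\section{Related Work}

Without tail constraints, the optimal ratios for TCP acknowledgment are $2$ for deterministic algorithms \citep{dooly} and $e/(e-1)$ for randomized ones \citep{seiden,kkr}. Our runs with $x>r$ are work function versions of the threshold algorithms of \citet{kkr}. Identity \eqref{eq:integral} takes the place of their bound on the integral of acknowledgment counts. \citet{bjn} obtained the same ratio by rounding a fractional solution with one random offset.

\citet{harada} give a $(2+\eps)$-dependable algorithm with small regret against a given set of online algorithms. With the algorithm of \citet{kkr} as the only expert, its expected cost is at most $\frac e{e-1}\Opt+O(\sqrt{\Opt}+\log(1/\eps))$. Because of the additive term, this does not improve \eqref{eq:old}. Their algorithm tracks the difference between the permitted and the incurred cost, as does the lower bound of \citet{basiak}. Our credit is a quantity of the same kind.

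For online bidding, \citet{kraakman} found the frontier independently of \citet{basiak}, and they also study constraints that may be violated with positive probability.

\section{Proof of Lemma~\ref{lem:work} (Work Function)}\label{app:work}

Let $\ell(s,t):=\sum_{j:\,s<a_j\le t}(t-a_j)$. For $S=\{s_1<\dots<s_k\}\subseteq[0,t]$, we have $L_S(t)=\sum_{i=0}^k\ell(s_i,s_{i+1})$, where $s_0=-\infty$ and $s_{k+1}=t$. This gives the \emph{prefix property}: if $S$ is $(z,t)$-optimal, then $\{s_1,\dots,s_{i-1}\}$ is $(z,s_i)$-optimal, and replacing it by any other $(z,s_i)$-optimal set keeps $S$ optimal. Moreover, for $q\le p\le p'\le q'$,
\begin{equation}\label{eq:monge}
 \ell(q,p')+\ell(p,q')\le\ell(q,q')+\ell(p,p'),
\end{equation}
as the right side exceeds the left one by $q'-p'$ times the number of packets arriving in $(q,p]$.

\paragraph{Part (a).}
We use the standard path exchange for Monge weights (see, e.g., \citealp{aggarwal}). Suppose that $t<t'$, $N(z,t)=k$, and $N(z,t')=k-d$ with $d\ge1$. Let $P=\{p_1<\dots<p_k\}$ be $(z,t)$-optimal and let $Q=\{q_1<\dots<q_{k-d}\}$ be $(z,t')$-optimal. Set $q_0=-\infty$, $p_{k+1}=t$, and $q_{k-d+1}=t'$.

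Take the smallest $i\ge0$ with $p_{i+d+1}\le q_{i+1}$; the index $k-d$ has this property. Then $q_i<p_{i+d}<p_{i+d+1}\le q_{i+1}$. The sets
\[
 P'=\{q_1,\dots,q_i,p_{i+d+1},\dots,p_k\},\qquad Q'=\{p_1,\dots,p_{i+d},q_{i+1},\dots,q_{k-d}\}
\]
have sizes $k-d$ and $k$. By \eqref{eq:monge}, $L_{P'}(t)+L_{Q'}(t')\le L_P(t)+L_Q(t')$. Hence $Q'$ is $(z,t')$-optimal, which contradicts $N(z,t')<k$.

Each of the finitely many sets is optimal on a closed set of times. Together with monotonicity, this gives right-continuity.

\paragraph{Part (b).}
The function $W(z,\cdot)$ is a minimum of finitely many continuous piecewise linear functions. Its right derivative at $t$ is therefore the least number of packets that a $(z,t)$-optimal set leaves pending at $t$. These sets of packets have the form $\{j:s<a_j\le t\}$, so they are nested. The smallest one consists of the $z$-active packets.

\paragraph{Part (c).}
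By (a) and \eqref{eq:integral}, $W(z,t')-W(z,t)$ is non-decreasing in $z$ for all $t'>t$. By (b) and nestedness, every $\zeta$-active packet is thus $z$-active. Hence $j$ is $\zeta$-expired, that is, some $(\zeta,t)$-optimal set contains a time $s\ge a_j$. The prefix property and (a) give $N(\zeta,t)\ge N(\zeta,s)+1\ge N(\zeta,a_j)+1$.

\paragraph{Part (d).}
Let $S=\{s_1<\dots<s_k\}$ and $s_{k+1}=\infty$. By the prefix property, a packet arriving at $s_i$ is $z$-expired at $s_{i+1}$. By (c), $N(\zeta,s_{i+1})\ge N(\zeta,s_i)+1$, and summing over $s_i\ge t$ gives the first inequality. If $s_i<t$, the prefix property gives $i-1\le N(z,s_i)\le N(z,t)$, which is the second one. \qed

\section{Proofs for Section~\ref{sec:ub} (Upper Bound)}\label{app:ub}

\subsection{Dependability}

Derivatives with respect to time are right derivatives. Note that $(\mathrm A_0)$ and $(\mathrm B_0)$ hold at time $0$, as $H(x)\le m$ and $c\le r$.

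\begin{claim}\label{cla:active}
If $x>r$, then $\Det_x(\sigma)\le f(x)+n(x)$. If $x\le r$, then $B'\ge u'\ge L'\ge0$ at all times.
\end{claim}

\begin{proof}
Let $x>r$. The run is triggered at most $n(x)$ times. By Lemma~\ref{lem:work}(c), all its pending packets are $x$-active. By Lemma~\ref{lem:work}(b), its latency is at most $f(x)$.

Let $x\le r$. As $B'=u'+r(u'-L')$, by Lemma~\ref{lem:work}(b) it suffices to show that pending packets are always $1$-active. Suppose not. Each packet is $1$-expired on a closed set of times, so there is an earliest time $t$ at which some pending packet $j$ is $1$-expired. The claimed inequalities hold before $t$.

Let $k-1$ be the number of triggers strictly before $a_j$. Then $(\mathrm A_{k-1})$ and $(\mathrm B_{k-1})$ hold at $a_j$. By Lemma~\ref{lem:work}(c), $X(t)\ge X(a_j)+m$ and $B(t)-B(a_j)\ge u(t)-u(a_j)\ge1\ge r$. Thus $(\mathrm A_k)$ and $(\mathrm B_k)$ hold at $t$. Hence $T_k\in[a_j,t]$, and $j$ is not pending at $t$, a contradiction.
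\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dep}]
As $\Opt=u(a^*)+1$ and $\gamma(r)+c(r)/r=2+r$, we have to show that
\begin{equation}\label{eq:goal}
 \Det_x(\sigma)\le\gamma(r)\,u(a^*)+2+r-c/r .
\end{equation}
Let $x>r$. We have $x\,n(x)\le f(x)\le u(a^*)+x$. By Claim~\ref{cla:active}, the cost is at most $(1+1/x)(u(a^*)+x)\le\gamma(r)u(a^*)+2$. As $c\le r^2$, this gives \eqref{eq:goal}.

Let $x\le r$, and let $k-1$ be the number of triggers strictly before $a^*$. Condition $(\mathrm B_{k-1})$ holds at $a^*$. After division by $r$, it reads
\[
 k+L(a^*)\le\gamma(r)\,u(a^*)+2-c/r .
\]
The $k$-th trigger serves all remaining packets, so it suffices to show that the latency accrued after $a^*$ is at most $r$.

Suppose that $L(t)-L(a^*)>r$ for some $t\in[a^*,T_k)$. As $B'\ge L'$, condition $(\mathrm B_k)$ holds at $t$, so $(\mathrm A_k)$ fails at $t$. Consider a packet $j$ pending at a time $t'\in[a^*,t]$. It arrived after the first $k-1$ triggers, so $(\mathrm A_{k-1})$ holds at $a_j$. Hence $X(t')-X(a_j)<m$, and by Lemma~\ref{lem:work}(c), $j$ is $r$-active at $t'$. Lemma~\ref{lem:work}(b) now gives $L(t)-L(a^*)\le f(r)-W(r,a^*)=r$, a contradiction.
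\end{proof}

\subsection{Competitiveness}

\begin{claim}\label{cla:concave}
Let $g$ be concave on $[0,m]$ with $g(0)=0$. If finitely many numbers $\xi_i\in[0,m]$ sum to $km+\theta$, where $k\ge0$ is an integer and $\theta\in[0,m]$, then $\sum_ig(\xi_i)\ge k\,g(m)+g(\theta)$.
\end{claim}

\begin{proof}
While two of the numbers lie in $(0,m)$, move them apart, keeping their sum, until one reaches $0$ or $m$. This does not increase $\sum_ig(\xi_i)$, and at the end equality holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
By \eqref{eq:rounds}, the numbers $H(\min\{y_i(\tau_k),r\})$ sum to $X(\tau_k)=(k-1)m+H(x)$. As $h$ is non-decreasing, $H^{-1}$ is concave, and Claim~\ref{cla:concave} gives $u(\tau_k)\ge\sum_i\min\{y_i(\tau_k),r\}\ge(k-1)r+x$. Claim~\ref{cla:active} gives $B\ge u$. This proves the first statement.

By Claim~\ref{cla:active}, the runs with $x>r$ contribute at most $\int_r^1(f+n)h$ to the expected cost. For $x\le r$, we compare $\Det_x$ with the \emph{ideal schedule}, which acknowledges at $\tau_1,\dots,\tau_{K_x}$. The run sends at most $K_x$ acknowledgments. Outside the intervals $[\tau_k,T_k)$, where possibly $T_k=\infty$, each of its pending packets is also pending in the ideal schedule. Inside $[\tau_k,T_k)$, condition $(\mathrm B_k)$ fails and $L'\le B'$, so the run accrues latency at most $D_k(x)$. It remains to show that the ideal schedules contribute at most $\int_0^r(f+n)h$.

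The map $H$ sends the measure $h(x)\,dx$ on $(0,r]$ to the Lebesgue measure on $(0,m]$. Hence the acknowledgments contribute $\int_0^rK_xh(x)\,dx=X(\infty)=\int_0^rnh$.

If packet $j$ is pending at time $t$ in the ideal schedule of $x$, then no number $H(x)+(k-1)m$ lies in $(X(a_j),X(t)]$. The set of such $x$ has measure $(m-X(t)+X(a_j))^+$. By Lemma~\ref{lem:work}(a) and (c), this is at most
\[
 \int_0^r\mathbf 1[\text{$j$ is $z$-active at $t$}]\,h(z)\,dz .
\]
We sum over $j$ and integrate over $t$. By Lemma~\ref{lem:work}(b), the latency contributes at most $\int_0^rfh$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
The function $h$ is continuous, positive, and increasing, and its integral is $1$. Write $X(\infty)=km+\theta$ with $\theta\in[0,m)$. Then $K_x=k+1$ if $H(x)\le\theta$, and $K_x=k$ otherwise. The function $g(\xi):=\int_0^\xi(c-H^{-1}(v))^+\,dv$ is concave. By Lemma~\ref{lem:cost} and Claim~\ref{cla:concave}, the last term of \eqref{eq:cost} is at most
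\[
 \int_0^rK_x(c-x)^+h(x)\,dx=k\,g(m)+g(\theta)\le\sum_ig\bigl(H(\min\{y_i,r\})\bigr)=\int_0^rn(z)(c-z)^+h(z)\,dz .
\]
Let $G(z):=(1+(c-z)^+)\,h(z)$. By the choice of $h$, we have $G'=h$. As $f'=n$ almost everywhere and $f(0)=0$,
\[
 \E[\Rand(\sigma)]\le\int_0^1(fG'+f'G)\,dz=G(1)f(1)=Ce^{1-c}\cdot\Opt=R(c)\cdot\Opt .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
For $r\in[r_0,1]$, we have $0\le c(r)\le r^2$. Apply Lemmas~\ref{lem:dep} and~\ref{lem:ratio} with $c=c(r)$.
\end{proof}

\section{Proofs for Section~\ref{sec:lb} (Lower Bound)}\label{app:lb}

A \emph{burst} is a group of packets that arrive together. We say that a burst of size $s$ \emph{reaches latency} $v$ at time $v/s$ after its arrival, whether or not it has been served. The first burst is always a single packet at time $0$.

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Write $\gamma:=\gamma(r)$ and $c:=c(r)-r\alpha$, so that $\gamma+\alpha+c/r=2+r$. Fix $\eps>0$. We issue bursts one by one. Let $x_i$ be the latency of burst $i$ when \Det acknowledges it. Burst $i+1$ arrives when burst $i$ reaches latency $x_i+\delta_i$, where $\delta_i:=2^{-i-1}\eps/\gamma$.

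On the first $i$ bursts we have $\Opt\le i$, so $x_i\le\gamma i+|\alpha|$ whatever the sizes are. We can therefore make burst $i$ so large that all earlier packets, if unserved, accrue latency at most $\delta_i$ between bursts $i$ and $i+1$.

Let $Y_k:=x_1+\dots+x_k$. On the first $k$ bursts, \Det pays at least $k+Y_k$. A single acknowledgment at burst $k$ costs at most $1+Y_{k-1}+\eps/\gamma$ in total. Hence
\[
 k+Y_k\le\gamma\,(1+Y_{k-1})+\alpha+\eps .
\]
In terms of $g_k:=Y_k-c-(k-1)r+r\eps$, this reads $g_k\le\gamma\,g_{k-1}$. If $g_1<0$, then $g_k$ tends to $-\infty$ exponentially fast, which contradicts $Y_k\ge0$. Thus $x_1\ge c-r\eps$ for every $\eps>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
Fix an integer $Q\ge2$; burst $i$ will have size $Q^{i-1}$. Let $c_1:=c$ and $c_i:=0$ for $i\ge2$. Let $V_i:=c_i+Z_i$, where the $Z_i$ are independent exponential variables with mean $1$. If $V_i\le\lambda$, then burst $i+1$ arrives when burst $i$ reaches latency $V_i$. Otherwise, burst $i$ is the last one. The expected number of bursts after the first one is $(1-e^{c-\lambda})e^\lambda=e^\lambda-e^c$. Let $M:=1+c+e^\lambda-e^c$.

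Fix \Det in the support, and condition on the instance up to the arrival of burst $i$. Let $x\ge c_i$ be the latency at which \Det would acknowledge this burst if nothing else arrived. The probability that no further burst has arrived by latency $v$ is $p(v):=\exp(-(\min\{v,\lambda\}-c_i)^+)$. From the arrival of burst $i$ until just before the next burst, if there is one, \Det thus pays in expectation at least
\[
 \int_0^xp(v)\,dv+p(x).
\]
This equals $1+c_i$ for $x\in[c_i,\lambda]$, and it is larger for $x>\lambda$. Summing over the bursts gives $\E_\sigma[\Det(\sigma)]\ge M$.

The expected sum of $\min\{V_i,\lambda\}$ over all issued bursts is
\[
 \bigl(c+1-e^{c-\lambda}\bigr)+(e^\lambda-e^c)(1-e^{-\lambda})=M-1,
\]
and the last burst always contributes $\lambda$. A schedule that acknowledges only at the last burst accrues latency at most $\frac Q{Q-1}V_i$ between bursts $i$ and $i+1$. Hence $\E_\sigma[\Opt(\sigma)]\le\frac Q{Q-1}(M-\lambda)$.

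If the algorithm has expected competitive ratio $\rho$, then averaging over $\sigma$ and \Det gives $M\le\rho\cdot\frac Q{Q-1}(M-\lambda)$. Letting $Q\to\infty$, we obtain $\rho\ge1+\lambda/(M-\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Combine Lemma~\ref{lem:first} for $\alpha=0$ with Lemma~\ref{lem:dist}. The second inequality is the choice $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
No algorithm has a ratio below $e/(e-1)$, by Lemma~\ref{lem:dist} with $c=0$ and $\lambda=1$. If $\alpha\ge c(r)/r$, then Lemmas~\ref{lem:dep} and~\ref{lem:ratio} with $c=0$ give the required algorithm.

Otherwise, $c:=\min\{1,c(r)-r\alpha\}$ is positive. By Lemmas~\ref{lem:first} and~\ref{lem:dist}, every $(\gamma(r),\alpha)$-dependable algorithm has ratio at least $1+1/(e-e^c+c)$. This exceeds $e/(e-1)$, as $e^c-c>1$. The last statement is the case $\alpha=0$, since $c(r)\le0$ if and only if $\gamma(r)\ge\gamma_0$.
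\end{proof}

\section{Proof of Theorem~\ref{thm:ends} (Ends of the Interval)}\label{app:ends}

Let $\kappa_0:=1/(e-1)$. The main step is the following upper bound.

\begin{lemma}\label{lem:fine}
Let $c=c(r)$. As $r\to r_0^+$, we have $\rho^*(\gamma(r))\le1+\kappa_0+(\kappa_0^2/2+o(1))\,c^2$.
\end{lemma}

The idea is that shortfalls after the first one occur only if some final round is close to $0$ or to $r$. We choose a density that saves a little on these rounds and on the round $y_1=1$.

\begin{proof}
Fix $\eta\in(0,1/10)$ and a smooth function $\psi\colon[0,1]\to[0,1]$ such that $\psi=1$ on $[0,\eta]\cup[r_0-\eta,r_0+\eta]$, $\psi(1)=\kappa_0/2+\eta$, and $\int_0^1\psi\le4\eta$. We assume that $c$ is small enough in terms of $\eta$ and $\psi$. The constants in $O(\cdot)$ do not depend on the instance. Note that $r=r_0+O(c)$.

\paragraph{The density.}
Let $\Psi(y):=c\cdot\min\{y,c\}\cdot\psi(y)$ and
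\[
 H(y):=\kappa(e^y-1)-\Psi(y)-\int_0^ye^{y-v}\Psi(v)\,dv,
\]
where $\kappa$ is determined by $H(1)=1$. That is,
\begin{equation}\label{eq:kappa}
 \kappa=\kappa_0\Bigl(1+\Psi(1)+\int_0^1e^{1-v}\Psi(v)\,dv\Bigr)\le\kappa_0+\kappa_0\bigl(\kappa_0/2+12\eta\bigr)c^2 .
\end{equation}
Let $h:=H'$. At $y=c$, the function $h$ jumps upwards. Elsewhere, both $h(y)$ and $h'(y)$ equal $\kappa_0e^y+O(c)$. Hence $h\ge1/2$, the function $h(y)-y/2$ is non-decreasing, and $h\le1$ on $[0,c]$. We run \Rand with this density; it is $\gamma(r)$-dependable by Lemma~\ref{lem:dep}.

We have $\int_0^yH=\kappa(e^y-1-y)-\int_0^ye^{y-v}\Psi(v)\,dv$, and thus $H(y)-\int_0^yH=\kappa y-\Psi(y)$. By \eqref{eq:rounds}, the first term of \eqref{eq:cost} equals
\[
 \sum_i\Bigl(y_i-\int_0^{y_i}H(v)\,dv+H(y_i)\Bigr)=(1+\kappa)\,\Opt-\sum_i\Psi(y_i).
\]
Let $\Delta:=\int_0^c(c-x)h(x)\,dx=(\kappa_0/2+O(c))c^2$, so that $\Delta\le\Psi(1)\le c^2/2$. Let $k$ be the largest index such that $D_k(x)>0$ for some $x$, and let $k=0$ if there is none. By Lemma~\ref{lem:cost}, the second term of \eqref{eq:cost} is at most $k\Delta$. We will show that
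\begin{equation}\label{eq:pay}
 \sum_i\Psi(y_i)\ge k\Delta .
\end{equation}
The ratio is then at most $1+\kappa$, and the lemma follows from \eqref{eq:kappa}, as $\eta$ is arbitrary.

\paragraph{The rounds at the last shortfall.}
The round $y_1=1$ contributes at least $\Delta$ to \eqref{eq:pay}, so assume that $k\ge2$. Fix $x$ with $D_k(x)>0$, and let $t:=\tau_k$. By Lemma~\ref{lem:cost}, $x<c$ and
\begin{equation}\label{eq:near}
 (k-1)r\le u(t)\le B(t)<(k-1)r+c .
\end{equation}
As $X(t)\ge(k-1)m$, it follows that
\[
 \sum_i\Bigl(y_i(t)-\frac rm\,H(\min\{y_i(t),r\})\Bigr)=u(t)-\frac rmX(t)<c .
\]
A round $y\ge r$ contributes $y-r$ to this sum. A round $y\le r$ contributes at least $r\,y(r-y)/4$, as $H(y)-y^2/4$ is convex and $m\le1$. Hence the distances of the rounds $y_i(t)$ from the set $\{0,r\}$ sum to $O(c)$. By \eqref{eq:near}, exactly $k-1$ rounds are within $O(c)$ of $r$, and the others sum to $O(c)$.

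\paragraph{Case $k\ge3$.}
Let $\zeta:=r_0-\eta$ and $z:=r_0+\eta$. Then $N(\zeta,t)=k-1$ and $N(z,t)=0$. Adding the two inequalities of Lemma~\ref{lem:work}(d) for a largest $(z,\infty)$-optimal set gives $n(\zeta)-n(z)\ge k-2$. So at least $k-2$ final rounds lie in $[\zeta,z)$, and each of them contributes $c^2\ge2\Delta$. Together with $y_1$, we get at least $(2k-3)\Delta\ge k\Delta$.

\paragraph{Case $k=2$.}
Now $u(t)<1$, so $u=L_\emptyset$ on $[0,t]$. On this interval, $B=u$ until the first trigger $T:=T_1$. When $u$ reaches $2c$, we have $X\ge c\ge H(x)$ by the bounds on $h$. Hence $T<t$ and $c\le u(T)\le2c$.

The run has no other trigger before $t$. Therefore $u(t)-L(t)$ equals $t-T$ times the number of packets that arrived by $T$. By \eqref{eq:near}, $u(t)-L(t)=(B(t)-u(t))/r\le2c$. It follows that
\begin{equation}\label{eq:oldpackets}
 \sum_{j:\,a_j\le T}(t-a_j)\le4c,\qquad\text{and so}\qquad\ell(T,t)\ge u(t)-4c\ge r-4c .
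\end{equation}

Let $S$ be a largest $(\eta,\infty)$-optimal set. It meets $(T,t]$. Otherwise $L_S(t)\ge r-4c$, whereas $W(\eta,t)=\eta+O(c)$, and adding an $(\eta,t)$-optimal set to $S$ would lower its cost. Consequently, $S$ does not meet $[0,T]$: deleting its elements in $[0,T]$ would save at least $\eta$ and, by \eqref{eq:oldpackets}, add latency at most $4c$.

Lemma~\ref{lem:work}(d) at time $T$ now gives $n(\zeta)-n(\eta)\ge N(\zeta,T)$ for all $\zeta\le\eta$. Hence
\[
 \sum_{i:\,y_i<\eta}\min\{y_i,c\}=\int_0^c\bigl(n(\zeta)-n(\eta)\bigr)\,d\zeta\ge W(c,T)\ge\min\{c,u(T)\}=c .
\]
The final rounds below $\eta$ thus contribute at least $c^2\ge\Delta$. Together with $y_1$, this proves \eqref{eq:pay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
Write $c:=c(r)$. If $\gamma(r)=2+\eps$, then $c=1-3\eps+O(\eps^2)$. Theorem~\ref{thm:lb} with $\lambda=c$ gives the lower bound $1+c$, which was already observed by \citet{basiak}. Theorem~\ref{thm:ub} gives the upper bound $R(c)=1+c+O((1-c)^2)$.

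If $\gamma(r)=\gamma_0-\eps$, then $c=(2r_0+1)r_0^2\,\eps+O(\eps^2)=\sqrt5\,\eps/\gamma_0+O(\eps^2)$. Theorem~\ref{thm:lb} gives the lower bound
\[
 1+\frac1{e-e^c+c}=1+\kappa_0+\frac{\kappa_0^2}2\,c^2+O(c^3),
\]
and Lemma~\ref{lem:fine} matches it up to $o(c^2)$.
\end{proof}

\end{document}
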